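\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb{C}}} \def\Q{{\mathbb{Q}}} \def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}} \def\P{{\mathbb{P}}} \def\O{{\mathcal{O}}}
\def\a{{\mathfrak{a}}} \def\e{{\varepsilon}}
\def\Pic{{\mathrm{Pic}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}
\newtheorem*{cl}{Claim}

\title{The exponent in the Schwarz lemma for finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A22, 14C20, 11J81}

\begin{document}

\begin{abstract}
We show that the loss $\e$ in the Schwarz lemma of Waldschmidt and Moreau for finite subsets of $\C^n$ cannot be removed when $n\ge 2$, and that the radius from which the lemma holds can grow arbitrarily fast as $\e\to 0$. For sets of algebraic points we bound this radius effectively. For sets with Noetherian symbolic Rees algebra we obtain the Waldschmidt constant itself as exponent.
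\end{abstract}

\maketitle

\section*{Introduction}
A Schwarz lemma says that an entire function with many zeros must grow quickly. It is the analytic step in most transcendence proofs. In several variables, the number of zeros is replaced by the following invariants. Let $S\subset\C^n$ be a nonempty finite set, and let $\omega_t(S)$ be the least degree of a nonzero polynomial with multiplicity at least $t$ at every point of $S$. The Waldschmidt constant of $S$ is
$$\Omega(S)=\inf_{t\ge1}\frac{\omega_t(S)}{t}=\lim_{t\to\infty}\frac{\omega_t(S)}{t}.$$
We write $|z|=\max_i|z_i|$ and $|f|_r=\max_{|z|\le r}|f(z)|$. See \cite[Chapter 7]{W2} and \cite{Ch} for background.

Building on the $L^2$ methods of Bombieri \cite{Bo} and Skoda \cite{Sk}, Waldschmidt \cite{W1} and Moreau \cite{Mo} proved the following. For every $0<\e<1$ there are $r_0,c\ge1$ such that
\begin{equation}\label{WM}
\log|f|_r\le\log|f|_R-t\,(\Omega(S)-\e)\log\frac{R}{cr}\qquad(R\ge r\ge r_0)
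\end{equation}
for every $t\ge1$ and every nonzero entire function $f$ with multiplicity at least $t$ on $S$. Here $c$ depends only on $n$, and $r_0$ depends on $S$ and $\e$. In Moreau's version the factor $t(\Omega(S)-\e)$ is improved to $\omega_t(S)-t\e$. Polynomials show that $\Omega(S)$ cannot be replaced by a larger number.

This theorem leaves two questions open. Does \eqref{WM} hold with $\e=0$, if $r_0$ and $c$ may depend on $S$? If it does not, how does $r_0$ depend on $\e$? No loss is needed when $n=1$, or when $S$ is a Cartesian product (see \cite{W2}, and \cite{Ro} for perturbations of products). For general $S$, Demailly \cite{De1} proved a Schwarz lemma without $\e$, but with a smaller exponent. To our knowledge, the exponent $\Omega(S)$ has been neither reached nor excluded.

We answer the first question in the negative in every dimension $n\ge2$. The same examples show that there is no general bound on the growth of $r_0$.

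\begin{thm}\label{main1}
Let $n\ge2$ and let $\Psi\colon(0,1)\to[1,\infty)$ be any function. There is a set $S\subset\C^n$ of $31\cdot6^{n-2}$ points with the following properties.
\begin{enumerate}
\item The inequality \eqref{WM} with $\e=0$ fails for every choice of $r_0$ and $c$.
\item There are arbitrarily small $\e>0$ for which \eqref{WM} fails with $r_0=c=\Psi(\e)$.
\end{enumerate}
\end{thm}

The obstruction comes from algebraic geometry. We construct a family of sets of $31$ points in the plane, parametrized by a disc in an elliptic curve. Its very general member has Waldschmidt constant $(51+\sqrt{21})/10$. On a dense set of parameters, indexed by the solutions of a Pell equation, the constant is strictly smaller. A very general member that is extremely well approximated by special ones behaves like them over long ranges of radii.

Algebraic points admit no such approximations, and for them the second question has an effective answer. The first question has a positive answer under a finiteness hypothesis.

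\begin{thm}\label{main2}
Let $S$ be a set of $s$ points in the polydisc $\{|z|\le1\}\subset\C^n$. Let $f$ be a nonzero entire function with multiplicity at least $t\ge1$ on $S$.
\begin{enumerate}
\item Suppose that the coordinates of the points of $S$ generate a number field of degree $\delta$ and have joint height $h$. Then, for $0<\e<1$ and $R\ge r$,
$$\log|f|_r\le\log|f|_R-(\omega_t(S)-t\e)\log\frac Rr$$
as soon as $\log r\ge C_n\,\delta(1+h)s^{2n+1}\e^{-(n+1)}$. The constant $C_n$ is effective and depends only on $n$.
\item Suppose that the symbolic Rees algebra of the homogeneous ideal of $S\subset\P^n$ is Noetherian. Then \eqref{WM} holds with $\e=0$, $r_0=1$ and a constant $c$ depending only on $S$.
\end{enumerate}
\end{thm}

Any finite set can be brought into the unit polydisc by dividing by an integer. We do not decide whether $\e$ can be removed for all sets of algebraic points; see Remark \ref{open}.

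\section{Preliminaries on Waldschmidt constants and growth}
This section fixes the notation and collects the known results that the proofs use.

\begin{defn}
For a nonempty finite set $S\subset\C^n$ and an integer $t\ge1$, let $\mathcal E_t(S)$ be the set of nonzero entire functions with multiplicity at least $t$ at every point of $S$. For $0\le\e<1$ and $r_0,c\ge1$, we say that $S$ satisfies $\mathrm{SL}(\e,r_0,c)$ if \eqref{WM} holds for all $t\ge1$ and all $f\in\mathcal E_t(S)$.
\end{defn}

Products of linear forms show that $t\le\omega_t(S)\le st$, where $s=\#S$. Hence $1\le\Omega(S)\le s$, and \eqref{WM} is trivial when $R\le cr$. It follows that $\mathrm{SL}(\e,r_0,c)$ remains true when any of $\e,r_0,c$ is increased. It also follows that Moreau's form of the inequality implies \eqref{WM}, so Theorem \ref{main1} applies to both forms.

By Hadamard's theorem, $\log|f|_r$ is a convex function of $\log r$. In particular, a polynomial $F$ of degree at most $d$ satisfies
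\begin{equation}\label{bernstein}
|F|_R\le R^d|F|_1\qquad(R\ge1).
\end{equation}

The next lemma, which is well known, will let us pass from the plane to higher dimensions.

\begin{lem}\label{product}
If $T\subset\C$ has $m$ elements, then $\Omega(S\times T)\ge\min\{\Omega(S),m\}$.
\end{lem}

\begin{proof}
Let $I\subset\C[z]$ be the ideal of $S$ and put $q(y)=\prod_{\tau\in T}(y-\tau)$. The polynomials with multiplicity at least $t$ on $S\times T$ form the ideal $(I,q)^t$. The elements $y^iq^j$ with $0\le i<m$ and $j\ge0$ form a basis of $\C[z,y]$ over $\C[z]$. The submodule $\bigoplus_{i,j}I^{\max\{t-j,0\}}y^iq^j$ is an ideal, and it contains $(I,q)^t$.

Let $F=\sum F_{ij}y^iq^j$ be a nonzero element of $(I,q)^t$. Choose $(i,j)$ with $F_{ij}\ne0$ and $mj+i$ maximal. Then $F_{ij}$ is the coefficient of $y^{mj+i}$ in $F$, so
$$\deg F\ge mj+\Omega(S)\max\{t-j,0\}\ge t\min\{\Omega(S),m\}.\qedhere$$
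\end{proof}

Now let $C\subset\P^2$ be a smooth cubic and let $X\to\P^2$ be the blow-up of finitely many distinct points of $C$. Let $H$ be the pullback of a line and $D\sim-K_X$ the strict transform of $C$. The Cauchy--Schwarz inequality shows that real divisor classes $x,y$ on $X$ satisfy
\begin{equation}\label{hodge}
x^2,\ y^2,\ x\cdot H,\ y\cdot H\ge0\quad\Longrightarrow\quad x\cdot y\ge0.
\end{equation}

\begin{lem}[\textup{cf.\ \cite{Ha}}]\label{root}
Let $N$ be a divisor on $X$ with $N^2=-2$, $N\cdot H>0$ and $\O_D(N)\cong\O_D$. Then $H^0(X,N)\ne0$.
\end{lem}

\begin{proof}
Since $N\cdot K_X=0$, Riemann--Roch gives $\chi(N)=0$. By Serre duality, $h^2(N)=h^0(K_X-N)=0$ and $h^2(N-D)=h^0(-N)=0$. Hence $H^1(X,N)$ maps onto $H^1(D,\O_D)\cong\C$, and $h^0(N)=h^1(N)\ge1$.
\end{proof}

We use the Ohsawa--Takegoshi theorem for extension from a point. The dependence on $R$ below follows by scaling.

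\begin{thm}[\textup{\cite{OT}, cf.\ \cite{De2}}]\label{OT}
There is an effective constant $\kappa_n$ with the following property. Let $\varphi$ be plurisubharmonic on $\Delta=\{|z|<R\}\subset\C^n$, and let $z_0\in\Delta$ satisfy $\varphi(z_0)>-\infty$. Then there is a holomorphic function $g$ on $\Delta$ with
$$g(z_0)=1,\qquad\int_\Delta|g|^2e^{-\varphi}\le\kappa_nR^{2n}e^{-\varphi(z_0)}.$$
\end{thm}

The \emph{joint height} of algebraic numbers $\xi_1,\dots,\xi_l$ is the absolute logarithmic Weil height of $(1:\xi_1:\dots:\xi_l)$. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

\begin{thm}[\textup{Liouville's inequality, \cite[Chapter 3]{W3}}]\label{liouville}
Suppose that $\xi_1,\dots,\xi_l$ generate a number field of degree $\delta$ and have joint height $h$. Let $P\in\Z[X_1,\dots,X_l]$ have total degree at most $m$ and length at most $L$. If $P(\xi)\ne0$, then
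$$\log|P(\xi)|\ge-\delta(\log L+mh).$$
\end{thm}

\begin{thm}[\textup{\cite{Bu}}]\label{burch}
Let $\a$ be a proper ideal of a Noetherian local ring $A$. Then the analytic spread of $\a$ is at most $\dim A-\min_{l\ge1}\operatorname{depth}A/\a^l$.
\end{thm}

\section{Failure of the exact exponent}
Here we prove Theorem \ref{main1}. We construct a family of finite sets, compute the Waldschmidt constant of its very general members, and bound that of its special members.

Two ingredients have been used before for other purposes. Lesieutre \cite{Le} showed that an irrational nef class on a blow-up of $\P^2$ at ten points can cease to be nef on countably many loci of configurations, because $(-2)$-curves appear there. Cutkosky and Kurano \cite{CK} used Kummer coverings to compare points in weighted planes with points in $\P^2$. We combine these ideas to obtain sets whose points all carry the same multiplicity.

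\begin{setup}\label{family}
Let $C\subset\P^2$ be a smooth cubic and let $\ell\in\Pic(C)$ be the class of a line section. Choose points $q_1,q_2,q_3,p_1,\dots,p_6\in C$ whose classes, together with $\ell$, are linearly independent over $\Z$. We call $p\in C$ \emph{very general} if these ten classes and the class of $p$ are still independent. All but countably many points of $C$ are very general.

The points $q_j$ are not collinear, so we may take them as the coordinate points. The points $p_1,\dots,p_6$ and all very general points then lie off the coordinate lines. Put $p_7=p$ and
$$\pi\colon\P^2\to\P^2,\qquad(x_0:x_1:x_2)\mapsto(x_0^2:x_1^2:x_2^2),$$
$$S(p)=\pi^{-1}\{p_1,\dots,p_7,q_1,q_2,q_3\}.$$
For very general $p$, the set $S(p)$ has $4\cdot7+3=31$ points. Fix one such $p$ and a line missing $S(p)$, and identify the complement of this line with $\C^2$. Let $U\subset C$ be a small open disc around this $p$. We may assume that $U$ misses $p_1,\dots,p_6$ and the coordinate lines, and that
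$$S(p)=\{\sigma_1(p),\dots,\sigma_{31}(p)\}\subset\C^2\qquad(p\in U),$$
with pairwise distinct points $\sigma_i(p)$ depending continuously on $p$.

Let $X=X_p$ be the blow-up of the ten points $p_i,q_j$, with $H$ and $D$ as in Section 1. Let $E$ be the sum of the seven exceptional curves over the $p_i$, and $E'$ the sum of the three over the $q_j$. Thus
$$E^2=-7,\qquad E'^2=-3,\qquad D\sim3H-E-E',\qquad D^2=-1.$$
\end{setup}

The map $\pi$ is \'etale over each $p_i$. Over each $q_j$ it is given in local coordinates by $(y_1,y_2)\mapsto(y_1^2,y_2^2)$. Hence pulling back a form by $\pi$ doubles its degree, preserves its multiplicity at the $p_i$, and doubles its multiplicity at the $q_j$. In particular, for positive integers $d$ and $m$,
\begin{equation}\label{pullback}
H^0(X,\,dH-2mE-mE')\ne0\quad\Longrightarrow\quad\omega_{2m}(S(p))\le2d.
\end{equation}

For $a,b\in\R$ put
$$N(a,b)=(7a+b)H-3aE-bE'.$$
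Then
\begin{equation}\label{form}
N(a,b)\cdot D=0,\qquad N(a,b)^2=-2(b^2-7ab+7a^2).
\end{equation}
Let $\beta=(7-\sqrt{21})/2=1.208\ldots$, so that $\beta^2-7\beta+7=0$. This relation gives
\begin{equation}\label{omegastar}
\Omega_*:=\frac{51+\sqrt{21}}{10}=\frac{16-5\beta}{3-\beta}=\frac{42+3\beta}{7+\beta}=5.5582\ldots.
\end{equation}

\begin{prop}\label{general}
If $p\in U$ is very general, then $\Omega(S(p))=\Omega_*$.
\end{prop}

\begin{proof}
Put $P=N(1,\beta)$. By \eqref{form}, $P^2=P\cdot D=0$. Also $P\cdot H>0$.

\begin{cl}
The class $P$ is nef.
\end{cl}

\begin{proof}[Proof of Claim]
Let $\Gamma\ne D$ be an irreducible curve on $X$. If $\Gamma^2\ge0$, then $P\cdot\Gamma\ge0$ by \eqref{hodge}. Suppose that $\Gamma^2<0$.

If $\Gamma\cdot D=0$, then $\Gamma$ is disjoint from $D$, so $\O_D(\Gamma)$ is trivial. This is impossible, because $\Pic(X)\to\Pic(D)$ is injective for very general $p$. Thus $\Gamma\cdot D\ge1$. The adjunction formula gives $\Gamma^2-\Gamma\cdot D\ge-2$, which forces $\Gamma^2=-1$ and $\Gamma\cdot D=1$. Then $(\Gamma+D)^2=0$, and \eqref{hodge} gives $P\cdot\Gamma=P\cdot(\Gamma+D)\ge0$.
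\end{proof}

Let $F$ be a nonzero form of degree $d$ with multiplicity at least $t$ on $S(p)$. The product of the four forms $F(x_0,\pm x_1,\pm x_2)$ equals $G\circ\pi$ for a form $G$ of degree $2d$. Since $S(p)$ is stable under the sign changes, this product has multiplicity at least $4t$ on $S(p)$. Hence $G$ has multiplicity at least $4t$ at each $p_i$ and at least $2t$ at each $q_j$. By the claim,
$$0\le P\cdot(2dH-4tE-2tE')=2d(7+\beta)-84t-6\beta t.$$
So $d/t\ge\Omega_*$ by \eqref{omegastar}.

Conversely, the class
$$P+(3-2\beta)D=(3-\beta)(\Omega_*H-2E-E')$$
is pseudoeffective. Therefore $xH-2E-E'$ is big for every rational $x>\Omega_*$, and \eqref{pullback} gives $\Omega(S(p))\le x$.
\end{proof}

We turn to the special members. Define integers $a_k,b_k$ by
$$(a_0,b_0)=(0,-1),\quad(a_1,b_1)=(1,1),$$
$$(a_{k+1},b_{k+1})=5(a_k,b_k)-(a_{k-1},b_{k-1}).$$
The number $u=\beta-1$ lies in $(0,1)$ and satisfies $u^2=5u-1$. By induction, $\beta a_k-b_k=u^k$. The conjugate of $u$ in $\Q(\sqrt{21})$ is $u^{-1}$, so taking norms gives
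\begin{equation}\label{pell}
b_k^2-7a_kb_k+7a_k^2=1.
\end{equation}
The sequence $a_k$ is strictly increasing. For $k\ge1$ we have $0<b_k<\beta a_k$, and $b_k/a_k\to\beta$. Put
$$d_k=32a_k-10b_k,\qquad t_k=6a_k-2b_k,\qquad\Omega_k=\frac{d_k}{t_k}=5+\frac{1}{3-b_k/a_k}.$$
Since $\Omega_*=5+1/(3-\beta)$, we obtain
\begin{equation}\label{approach}
5<\Omega_k<\Omega_*\quad(k\ge1),\qquad\lim_{k\to\infty}\Omega_k=\Omega_*.
\end{equation}
For $k\ge1$, let $Z_k$ be the set of points $p\in C$ with
$$3a_k\,p\sim(7a_k+b_k)\ell-3a_k(p_1+\dots+p_6)-b_k(q_1+q_2+q_3).$$

\begin{prop}\label{special}
Every nonempty open subset of $U$ meets $Z_k$ for all large $k$. If $p\in Z_k\cap U$, then $\omega_{t_k}(S(p))\le d_k$.
\end{prop}

\begin{proof}
Both sides of the relation defining $Z_k$ have degree $3a_k$. So $Z_k$ is a coset of the $3a_k$-torsion subgroup of the complex torus $C$. The first assertion follows because $a_k\to\infty$.

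Let $p\in Z_k\cap U$ and $N=N(a_k,b_k)$. Then $\O_D(N)$ is trivial, and $N^2=-2$ by \eqref{form} and \eqref{pell}. By Lemma \ref{root}, $N$ has a nonzero section. As $3a_k-2b_k>0$, so does
$$N+(3a_k-2b_k)D\sim(16a_k-5b_k)H-(3a_k-b_k)(2E+E').$$
Now apply \eqref{pullback}.
\end{proof}

\begin{eg}
The first three pairs $(a_k,b_k)$ are $(1,1)$, $(5,6)$ and $(24,29)$. They give $\Omega_1=22/4=5.5$, $\Omega_2=100/18=5.5555\ldots$ and $\Omega_3=478/86=5.5581\ldots$.
\end{eg}

The polynomials of Proposition \ref{special} do not exist for very general $p$. The next proposition shows that they can be imitated on any prescribed polydisc.

\begin{prop}\label{baire}
Let $(R_k)_{k\ge1}$ be any sequence of real numbers $R_k\ge1$. There is a very general $p\in U$ such that, for infinitely many $k$, some polynomial $f\in\mathcal E_{t_k}(S(p))$ satisfies
\begin{equation}\label{slow}
|f|_{R_k}<2R_k^{d_k}|f|_1.
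\end{equation}
\end{prop}

\begin{proof}
Let $W_k$ be the interior of the set of $p\in U$ for which such a polynomial exists. We first show that $Z_k\cap U\subseteq W_k$.

Fix $p'\in Z_k\cap U$. By Proposition \ref{special}, there is a polynomial $F\in\mathcal E_{t_k}(S(p'))$ of degree at most $d_k$. For $p\in U$ put
$$L_{i,p}(z)=\prod_{j\ne i}\frac{\langle z-\sigma_j(p),\,\sigma_i(p)-\sigma_j(p)\rangle}{\langle\sigma_i(p)-\sigma_j(p),\,\sigma_i(p)-\sigma_j(p)\rangle},$$
where $\langle\ ,\ \rangle$ is the standard Hermitian product, linear in its first argument. Define a polynomial map $\Phi_p\colon\C^2\to\C^2$ by
$$\Phi_p(z)=z+\sum_{i=1}^{31}L_{i,p}(z)\bigl(\sigma_i(p')-\sigma_i(p)\bigr).$$
It sends $\sigma_i(p)$ to $\sigma_i(p')$ for every $i$. Hence $F\circ\Phi_p$ has multiplicity at least $t_k$ on $S(p)$. As $p\to p'$, the polynomials $F\circ\Phi_p$ converge to $F$ uniformly on compact sets. By \eqref{bernstein}, $F$ satisfies the strict inequality \eqref{slow}. So $F\circ\Phi_p$ satisfies it for all $p$ near $p'$, and in particular is nonzero. Thus $p'\in W_k$.

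By Proposition \ref{special}, each open set $\bigcup_{k\ge l}W_k$ is dense in $U$. The very general points form the complement of a countable set. By Baire's theorem, some very general point lies in $\bigcap_{l\ge1}\bigcup_{k\ge l}W_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Enlarging $\Psi$ only strengthens assertion (2), so we may assume that $\Psi(\e)\ge1/\e$. Put
$$\e_k=\frac{\Omega_*-\Omega_k}{2},\qquad\Psi_k=\Psi(\e_k).$$
By \eqref{approach}, $0<\e_k<1$ and $\e_k\to0$. Choose $R_k>\Psi_k^2$ so large that
\begin{equation}\label{choice}
\e_k\log R_k>2\Omega_*\log\Psi_k+\log2.
\end{equation}
Let $p$ be given by Proposition \ref{baire}. Take any set $T\subset\C$ of six points and put $S=S(p)\times T^{n-2}$. Since $\Omega_*<6$, Proposition \ref{general} and Lemma \ref{product} give $\Omega(S)\ge\Omega_*$.

Let $k$ and $f$ be as in Proposition \ref{baire}. Regard $f$ as a function on $\C^n$ of the first two variables. Then $f\in\mathcal E_{t_k}(S)$, and the norms $|f|_r$ are unchanged. Suppose that $S$ satisfies $\mathrm{SL}(\e_k,\Psi_k,\Psi_k)$. Taking $r=\Psi_k$ and $R=R_k$, we get
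\begin{align*}
t_k(\Omega_*-\e_k)(\log R_k-2\log\Psi_k)&\le\log|f|_{R_k}-\log|f|_{\Psi_k}\\
&\le\log|f|_{R_k}-\log|f|_1\\
&<\log2+t_k\Omega_k\log R_k.
\end{align*}
Since $\Omega_*-\e_k-\Omega_k=\e_k$, this contradicts \eqref{choice}. So $\mathrm{SL}(\e_k,\Psi_k,\Psi_k)$ fails for infinitely many $k$, which proves (2).

If $S$ satisfied $\mathrm{SL}(0,r_0,c)$, it would satisfy $\mathrm{SL}(\e_k,\Psi_k,\Psi_k)$ whenever $\Psi_k\ge\max\{r_0,c\}$. This holds for all large $k$, so (1) follows from (2).
\end{proof}

\section{Schwarz lemma with an explicit radius}
We now prove the Waldschmidt--Moreau lemma with a radius that can be read off from finitely many matrices. Theorem \ref{main2} (1) will follow by estimating their minors. Throughout this section, $S$ is a set of $s$ points in $\{|z|\le1\}$. We write $\omega_k=\omega_k(S)$ and $\Omega=\Omega(S)$.

\begin{defn}
For $k\ge1$, let $M_k$ be the least constant such that
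$$|P|_1\le M_k\max_{\sigma\in S,\ |\alpha|<k}\frac{|\partial^\alpha P(\sigma)|}{\alpha!}$$
for all polynomials $P$ of degree less than $\omega_k$. Here $|\alpha|=\alpha_1+\dots+\alpha_n$ for a multi-index $\alpha$. With $\kappa_n$ as in Theorem \ref{OT}, put
$$\kappa=\max\bigl\{1,(4^n\kappa_n/\pi^n)^{1/2}\bigr\},\qquad B_k=\max_{1\le j\le k}\frac1j\log\bigl(4\kappa\,8^{\omega_j}M_j\bigr).$$
\end{defn}

The constant $M_k$ is finite by the definition of $\omega_k$. Taking $P=1$ shows that $M_k\ge1$. For a fixed multiplicity, Taylor's formula already gives the exact exponent.

\begin{lem}\label{fixed}
Let $R\ge1$. Let $g$ be holomorphic near $\{|z|\le R\}$, with multiplicity at least $k$ on $S$. Then
$$|g|_1\le4M_k(4/R)^{\omega_k}|g|_R.$$
\end{lem}

\begin{proof}
We may assume that $R\ge4$. Write $g=P+Q$, where $P$ is the sum of the homogeneous components of $g$ of degree less than $\omega_k$. The component of degree $j$ is bounded by $(2/R)^j|g|_R$ on $\{|z|\le2\}$. Hence $|Q|_2\le2(2/R)^{\omega_k}|g|_R$.

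For $\sigma\in S$ and $|\alpha|<k$ we have $\partial^\alpha P(\sigma)=-\partial^\alpha Q(\sigma)$. Cauchy's inequality gives $|\partial^\alpha Q(\sigma)|\le\alpha!\,|Q|_2$. Therefore $|g|_1\le|P|_1+|Q|_1\le2M_k|Q|_2$.
\end{proof}

The constant in Lemma \ref{fixed} deteriorates with the multiplicity. To treat all multiplicities at once, we replace $f^{1/t}$ by a holomorphic function of multiplicity $k$ taken from a multiplier ideal. This is the method of \cite{Bo}, \cite{Sk} and \cite{W1}. We use it in the form that Demailly \cite{De2} gave it, which also underlies the subadditivity theorem of \cite{DEL}.

\begin{prop}\label{uniform}
For all $k,t\ge1$, all $f\in\mathcal E_t(S)$ and all $R\ge1$,
$$\frac1t\log\frac{|f|_R}{|f|_1}\ge\frac{\omega_k}{k+n-1}\log R-B_k.$$
\end{prop}

\begin{proof}
The right-hand side is negative for $R\le8$, so assume that $R>8$. Put $q=k+n-1$. Choose $z_0$ with $|z_0|\le1$ and $|f(z_0)|=|f|_1$. Apply Theorem \ref{OT} to $\varphi=(2q/t)\log|f|$. We obtain a holomorphic function $g$ on $\Delta=\{|z|<R\}$ such that $g(z_0)=1$, the function $|g|^2e^{-\varphi}$ is integrable, and
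$$\int_\Delta|g|^2\le\kappa_nR^{2n}\bigl(|f|_R/|f|_1\bigr)^{2q/t}.$$

Near $\sigma\in S$, the weight $e^{-\varphi}$ is bounded below by a positive multiple of $|z-\sigma|^{-2q}$. Integrability then forces $\operatorname{mult}_\sigma g+n>q$. Thus $g$ has multiplicity at least $k$ on $S$.

The mean value inequality on polydiscs of radius $R/2$ gives $|g|_{R/2}\le\kappa(|f|_R/|f|_1)^{q/t}$. By Lemma \ref{fixed},
$$1\le|g|_1\le4\kappa M_k(8/R)^{\omega_k}\bigl(|f|_R/|f|_1\bigr)^{q/t}.$$
Take logarithms and divide by $q\ge k$.
\end{proof}

Apply Proposition \ref{uniform} to a polynomial of degree $\omega_t$, and let $R$ and then $t$ tend to infinity. This recovers the inequality of Skoda and Waldschmidt,
\begin{equation}\label{SW}
k\Omega\le\omega_k\le(k+n-1)\Omega.
\end{equation}

\begin{thm}\label{radius}
Let $0<\e<1$ and let $k\ge4ns/\e$ be an integer. Then
$$\log|f|_r\le\log|f|_R-(\omega_t-t\e)\log\frac Rr$$
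for all $t\ge1$, all $f\in\mathcal E_t(S)$ and all $R\ge r\ge\exp(2B_k/\e)$.
\end{thm}

\begin{proof}
We first check that
$$\frac1t\log\frac{|f|_r}{|f|_1}\ge\Bigl(\frac{\omega_t}t-\frac\e2\Bigr)\log r-B_k\qquad(r\ge1).$$
For $t\le k$ this follows from Lemma \ref{fixed}, applied to $f$ with multiplicity $t$. For $t>k$ it follows from Proposition \ref{uniform}, because \eqref{SW} gives
$$\frac{\omega_t}t-\frac{\omega_k}{k+n-1}\le\frac{2(n-1)\Omega}{k}\le\frac\e2.$$

If $\log r\ge2B_k/\e$, we conclude that $\log|f|_r-\log|f|_1\ge(\omega_t-t\e)\log r$. The theorem now follows from the convexity of $\log|f|_r$ in $\log r$.
\end{proof}

It remains to bound $M_k$. Let $\xi\in\C^{ns}$ be the list of the coordinates of the points of $S$, and put $m_k=(sk)^{n+1}$.

\begin{lem}\label{minor}
There is a polynomial $A_k\in\Z[X_1,\dots,X_{ns}]$ of degree at most $m_k$ and length at most $e^{(n+1)m_k}$ such that $A_k(\xi)\ne0$ and
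$$\log M_k\le(n+2)m_k-\log|A_k(\xi)|.$$
One can use the same $A_k$ for all $\xi$ with algebraically independent entries.
\end{lem}

\begin{proof}
Let $N\le\omega_k^n$ be the number of monomials of degree less than $\omega_k$. Then $\omega_kN\le m_k$. In the monomial basis, the map $P\mapsto(\partial^\alpha P(\sigma)/\alpha!)_{\sigma\in S,\,|\alpha|<k}$ has matrix entries $\binom\nu\alpha\sigma^{\nu-\alpha}$, where $|\nu|<\omega_k$. Each entry is a monomial in $\xi$ of degree less than $\omega_k$, with an integer coefficient between $0$ and $2^{\omega_k}$.

The map is injective, so some $N\times N$ minor $A_k(\xi)$ is nonzero. The polynomial $A_k$ has degree at most $\omega_kN$ and length at most $L=N!\,2^{\omega_kN}$. Here
$$\log L\le nN\log\omega_k+\omega_kN\le(n+1)m_k.$$
Since the entries of $\xi$ have absolute value at most $1$, Cramer's rule gives $M_k\le NL/|A_k(\xi)|$. This proves the inequality.

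For algebraically independent $\xi$, a minor vanishes only if it vanishes identically. So neither $\omega_k$ nor the choice of the minor depends on such a $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} \textup{(1)}]
By Lemma \ref{minor} and Theorem \ref{liouville},
$$\log M_j\le\delta(2n+3+h)(sj)^{n+1}\qquad(j\ge1).$$
Since $\omega_j\le sj$, it follows that
\begin{equation}\label{Bk}
B_k\le C_n'\,\delta(1+h)s^{n+1}k^n
\end{equation}
with an effective constant $C_n'$. Apply Theorem \ref{radius} with $k=\lceil4ns/\e\rceil\le5ns/\e$.
\end{proof}

The same lemma shows that the behavior in Theorem \ref{main1} (2) is exceptional in the sense of measure.

\begin{prop}
For Lebesgue almost every $\xi$ in the unit polydisc of $\C^{ns}$, there is a constant $C(\xi)$ such that the inequality of Theorem \ref{radius} holds whenever $0<\e<1$, $R\ge r$ and $\log r\ge C(\xi)\e^{-(n+3)}$.
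\end{prop}

\begin{proof}
Almost every $\xi$ has algebraically independent entries. Let $A_k$ be the corresponding polynomials, and put
$$Y_k(\xi)=n+1-\frac{\log|A_k(\xi)|}{m_k}.$$
The bound on the length of $A_k$ shows that $Y_k\ge0$ on the unit polydisc.

Let $X^\nu$ be the lexicographically leading monomial of $A_k$. Its coefficient is a nonzero integer. By Jensen's formula, applied to one variable at a time, the mean of $\log|A_k|$ on the torus $\{|X_i|=\rho_i\}$ is at least $\sum\nu_i\log\rho_i$. So its mean on the unit polydisc is at least $-m_k/2$, and the mean of $Y_k$ is at most $n+2$.

Hence $\sum_kY_k/k^2$ is finite almost everywhere. Where it is finite, Lemma \ref{minor} gives $\log M_k\le m_k(1+Y_k)=O(k^{n+3})$, and so $B_k=O(k^{n+2})$. Apply Theorem \ref{radius}.
\end{proof}

\section{Noetherian case}
Finally we prove Theorem \ref{main2} (2). The idea is to cut out $S$ by $n$ equations in a large polydisc and to apply the maximum principle along curves. That a Noetherian symbolic Rees algebra provides such equations goes back to Cowsik \cite{Co}. Complete intersections play a similar role in the study of Green functions with colliding poles \cite{MRST}, \cite{RT}.

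\begin{lem}\label{curves}
Let $S\subset\Delta=\{|z|<R\}$ be finite, and let $G\colon\C^n\to\C^n$ be a polynomial map whose zero set in $\Delta$ is $S$. Suppose that $|G|\ge\gamma>0$ on $\partial\Delta$, and that $|z-\sigma|^k=O(|G(z)|)$ near each $\sigma\in S$. Then, for all $f\in\mathcal E_t(S)$ and all $z\in\overline\Delta$,
$$|f(z)|^k\le|f|_R^k\bigl(|G(z)|/\gamma\bigr)^t.$$
\end{lem}

\begin{proof}
By continuity it suffices to treat a point $z_0\in\Delta\setminus S$. The set $\{z\in\Delta:G(z)\in\C\cdot G(z_0)\}$ is defined by $n-1$ equations. So it has an irreducible component $Y$ of positive dimension through $z_0$. On $Y$ we can write $G=\lambda\,G(z_0)$, where $\lambda$ is holomorphic and $\lambda(z_0)=1$.

The function $f^k/\lambda^t$ is holomorphic on $Y\setminus S$ and bounded near $S$. It therefore extends holomorphically to the normalization of $Y$, which is connected, noncompact and proper over $\Delta$. By the maximum principle,
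$$|f(z_0)|^k\le\limsup_{Y\ni z\to\partial\Delta}\frac{|f(z)|^k}{|\lambda(z)|^t}\le|f|_R^k\bigl(|G(z_0)|/\gamma\bigr)^t.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} \textup{(2)}]
Let $I\subset\C[x_0,x_1,\dots,x_n]$ be the ideal of the union $\Sigma$ of the lines $\C\cdot(1,\sigma)$, $\sigma\in S$. The least degree of a nonzero form in the symbolic power $I^{(t)}$ is $\omega_t(S)$. By assumption, there is $k\ge1$ with $I^{(kl)}=(I^{(k)})^l$ for all $l\ge1$. Put $d=\omega_k(S)$. Then $\omega_{kl}(S)=ld$, so $\Omega(S)=d/k$.

Let $A$ be the local ring of $\C^{n+1}$ at the origin and put $\a=I^{(k)}A$. Each quotient $A/\a^l=A/I^{(kl)}A$ has depth one. By Theorem \ref{burch}, the analytic spread of $\a$ is at most $n$. So $\a$ has a reduction generated by $n$ polynomials $F_1,\dots,F_n\in I^{(k)}$. Put $F=(F_1,\dots,F_n)$.

Fix finitely many generators of $I^{(k)}$. They are integral over $(F_1,\dots,F_n)A$. Hence there is $b>0$ such that they are all bounded by a constant multiple of $|F|$ on $W=\{|x_0|\le b,\ |x|\le b\}$, where $x=(x_1,\dots,x_n)$. In particular, the zero set of $F$ in $W$ is $\Sigma\cap W$. Since $S\subset\{|z|\le1\}$, there is $\gamma>0$ with
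$$|F(x_0,x)|\ge\gamma\qquad(|x_0|\le b/2,\ |x|=b).$$
Each $F_i$ vanishes to order at least $d$ at the origin. So there is $\gamma'>0$ with
$$|F(x_0,x)|\le\gamma'\max\{|x_0|,|x|\}^d\qquad\text{on }W.$$

Let $R\ge2$ and put $G(z)=F(b/R,\,bz/R)$. The zero set of $G$ in $\{|z|<R\}$ is $S$, and $|G|\ge\gamma$ on $\{|z|=R\}$. Near a nonzero point of the line $\C\cdot(1,\sigma)$, the ideal $I^{(k)}$ coincides with $(x_1-\sigma_1x_0,\dots,x_n-\sigma_nx_0)^k$, where $\sigma=(\sigma_1,\dots,\sigma_n)$. It follows that $|z-\sigma|^k=O(|G(z)|)$ near $\sigma$. Thus Lemma \ref{curves} applies. For $f\in\mathcal E_t(S)$ and $1\le r\le R$ it gives
$$|f|_r^k\le|f|_R^k\Bigl(\frac{\gamma'}\gamma\Bigl(\frac{br}R\Bigr)^d\Bigr)^t.$$
This implies \eqref{WM} with $\e=0$ and $c=\max\{2,\,b(\gamma'/\gamma)^{1/d}\}$. For $1\le r\le R<2$ we have $R\le cr$, and \eqref{WM} is trivial.
\end{proof}

\begin{rem}\label{open}
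Let $S\subset\{|z|\le1\}$ consist of algebraic points. Take $k=\lceil(\log R)^{1/(n+1)}\rceil$ in Proposition \ref{uniform}, and use \eqref{SW} and \eqref{Bk}. For $f\in\mathcal E_t(S)$ and $R\ge e$, this gives
$$\frac1t\log\frac{|f|_R}{|f|_1}\ge\Omega(S)\log R-C(S)(\log R)^{n/(n+1)}$$
with an effective constant $C(S)$. The inequality \eqref{WM} with $\e=0$ would replace the error term by a constant. We do not know whether this is possible for every set of algebraic points. The sets of Theorem \ref{main1} are produced by Baire's theorem, and by Theorem \ref{main2} (1) they cannot be algebraic when $\Psi$ grows fast enough.
\end{rem}

\begin{thebibliography}{MRST}

\bibitem[Bo]{Bo}
E.~Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. \textbf{10} (1970), 267--287.

\bibitem[Bu]{Bu}
L.~Burch, \emph{Codimension and analytic spread}, Proc. Cambridge Philos. Soc. \textbf{72} (1972), 369--373.

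\bibitem[Ch]{Ch}
G.~V.~Chudnovsky, \emph{Singular points on complex hypersurfaces and multidimensional Schwarz lemma}, S\'eminaire de Th\'eorie des Nombres, Paris 1979--80, Progr. Math. \textbf{12}, Birkh\"auser, 1981, 29--69.

\bibitem[Co]{Co}
R.~C.~Cowsik, \emph{Symbolic powers and number of defining equations}, Algebra and its applications (New Delhi, 1981), Lecture Notes in Pure and Appl. Math. \textbf{91}, Dekker, 1984, 13--14.

\bibitem[CK]{CK}
S.~D.~Cutkosky and K.~Kurano, \emph{Asymptotic regularity of powers of ideals of points in a weighted projective plane}, Kyoto J. Math. \textbf{51} (2011), 25--45.

\bibitem[De1]{De1}
J.-P.~Demailly, \emph{Formules de Jensen en plusieurs variables et applications arithm\'etiques}, Bull. Soc. Math. France \textbf{110} (1982), 75--102.

\bibitem[De2]{De2}
J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

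\bibitem[DEL]{DEL}
J.-P.~Demailly, L.~Ein and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[Ha]{Ha}
B.~Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1191--1208.

\bibitem[Le]{Le}
J.~Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[MRST]{MRST}
J.~I.~Magn\'usson, A.~Rashkovskii, R.~Sigurdsson and P.~J.~Thomas, \emph{Limits of multipole pluricomplex Green functions}, Internat. J. Math. \textbf{23} (2012), no.~6.

\bibitem[Mo]{Mo}
J.-C.~Moreau, \emph{Lemmes de Schwarz en plusieurs variables et ensembles alg\'ebriques}, S\'eminaire Pierre Lelong--Henri Skoda (Analyse) 1978/79, Lecture Notes in Math. \textbf{822}, Springer, 1980, 174--190.

\bibitem[OT]{OT}
T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

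\bibitem[RT]{RT}
A.~Rashkovskii and P.~J.~Thomas, \emph{Powers of ideals and convergence of Green functions with colliding poles}, Int. Math. Res. Not. (2014), 1253--1272.

\bibitem[Ro]{Ro}
D.~Roy, \emph{Interpolation sur des perturbations d'ensembles produits}, Bull. Soc. Math. France \textbf{130} (2002), 387--408.

\bibitem[Sk]{Sk}
H.~Skoda, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques}, S\'eminaire Pierre Lelong (Analyse) 1975/76, Lecture Notes in Math. \textbf{578}, Springer, 1977, 314--323.

\bibitem[W1]{W1}
M.~Waldschmidt, \emph{Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II}, S\'eminaire Pierre Lelong (Analyse) 1975/76, Lecture Notes in Math. \textbf{578}, Springer, 1977, 108--135.

\bibitem[W2]{W2}
M.~Waldschmidt, \emph{Nombres transcendants et groupes alg\'ebriques}, Ast\'erisque \textbf{69--70}, Soc. Math. France, 1979.

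\bibitem[W3]{W3}
M.~Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. \textbf{326}, Springer, 2000.

\end{thebibliography}

\end{document}
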